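\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Deep Holes of Generalized Reed-Solomon Codes of Low Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
A deep hole of a code is a word at the largest possible distance from it. The deep holes of the generalized Reed-Solomon code $RS_q(D,k)$, with $D$ arbitrary, are known for $k\geqslant\lfloor (q-1)/2\rfloor$. In this paper we classify them for $|D|\geqslant q^{1/2+\varepsilon}$ and $C\log q\leqslant k\leqslant |D|-C$, where $C$ depends only on $\varepsilon$. The exponent $1/2$ is optimal. If $|D|>q/2+1$ and $C\log q\leqslant k\leqslant |D|-5$, only the expected deep holes occur, and this bound on $|D|$ is sharp. We also treat every dimension $k\geqslant3$ when $|D|\geqslant 2q/3+C\log q$, with $3/5$ and $6/7$ in place of $2/3$ in characteristics $2$ and $3$. In particular, the Wu-Hong conjecture, with its known exceptions, holds over all large fields. The proofs use the growth of product sets and a residue form of Segre's lemma of tangents.

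\medskip\noindent
\textbf{Keywords:} Reed-Solomon code, deep hole, character sum, lemma of tangents.
\end{abstract}

\section{Introduction}
Although Reed-Solomon codes have been studied for decades, the words farthest from them are known only for special parameters.

\begin{definition}
Let $\F_q$ be a finite field of characteristic $p$, let $D\subseteq\F_q$ have $n$ elements, and let $1\leqslant k<n$. A \emph{word} is a function $f:D\to\F_q$. The code $RS_q(D,k)$ consists of the words given by polynomials of degree less than $k$.
\end{definition}

We omit column multipliers, since they preserve Hamming distance. The covering radius of $RS_q(D,k)$ is $n-k$, and a word at this distance from the code is a \emph{deep hole}. Thus $f$ is a deep hole exactly when no codeword agrees with it at $k+1$ points. Two words are \emph{equivalent} if one is a nonzero multiple of the other plus a codeword. The words equivalent to
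\[
x^k\qquad\text{or}\qquad \frac1{x-\delta}\quad(\delta\in\F_q\setminus D)
\]
are deep holes. Following \cite{CLZ}, we call them \emph{expected}. All logarithms are natural.

\subsection{Related work}
Cheng and Murray \cite{CM} conjectured that every deep hole is expected when $D=\F_q$. Wu and Hong \cite{WH} made the same conjecture for $D=\F_q^*$. For even $q$, the dimensions $k=2$ and $k=n-3$ must be excluded because of hyperovals. The Cheng-Murray conjecture was recently proved by Chen and Huang \cite{CH} for $q>19683$ and by Fang \cite{Fang} for all $q$. Fan \cite{Fan} treats words of prescribed degree. These three papers concern $D=\F_q$.

For arbitrary $D$, Cheng, Li and Zhuang \cite{CLZ} proved the following theorem over odd prime fields. Kaipa \cite{Kaipa} extended it to all fields, using work of Seroussi and Roth \cite{SR}.

\begin{theorem}[\cite{CLZ,Kaipa}]\label{kaipa}
If $k\geqslant\lfloor(q-1)/2\rfloor$, then every deep hole of $RS_q(D,k)$ is expected, apart from one further equivalence class when $q$ is even and $k=n-3$.
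\end{theorem}

Storme and Sz\H{o}nyi studied arcs that share many points with a normal rational curve. Their results have the following consequence (see \cite[Section III]{Kaipa}).

\begin{theorem}[\cite{SS1,SS2}]\label{ss}
Let $q$ be sufficiently large, $n>q/2+1$ and $n-k\leqslant0.09q$. Suppose that $n-k\geqslant4$ if $q$ is odd and $n-k\geqslant5$ if $q$ is even. Then every deep hole of $RS_q(D,k)$ is expected.
\end{theorem}

Both theorems require $k>0.41q$. Smaller dimensions can be reached by projecting to planar arcs, but only when $D$ is nearly the whole field. For prime $q$, Voloch's theorem \cite{Voloch} applies when $n-k$ exceeds about $44q/45$.

\subsection{Our result}
Our first theorem replaces the linear lower bound on $k$ by a logarithmic one.

\begin{theorem}\label{mainthm}
There is an absolute constant $C$ with the following property. Let $n>q/2+1$ and $k\geqslant C\log q$. Suppose that $n-k\geqslant4$ if $q$ is odd and $n-k\geqslant5$ if $q$ is even. Then every deep hole of $RS_q(D,k)$ is expected.

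On the other hand, every $\F_q$ has a subset $D$ with $n=\lfloor q/2\rfloor+1$ such that $RS_q(D,k)$ has unexpected deep holes for all $k\leqslant n-3$.
\end{theorem}

It follows from a classification for much smaller evaluation sets. Define the \emph{rank} of a word $f$ as the least $\rho$ such that, for some nonzero polynomial $Q$ of degree at most $\rho$, the word $Qf$ is given by a polynomial of degree less than $k+\rho$.

\begin{theorem}\label{structure}
For $0<\varepsilon\leqslant1/2$ there is a constant $C=C(\varepsilon)$ such that, if
\[
n\geqslant q^{1/2+\varepsilon}\qquad\text{and}\qquad C\log q\leqslant k\leqslant n-C,
\]
then every deep hole of $RS_q(D,k)$ has rank at most two.
\end{theorem}

Proposition \ref{ranktwo} determines the deep holes of rank at most two. They are the expected ones and those arising from an unsolvable subset product problem in a group of order $q-1$, $q$ or $q+1$. Theorem \ref{structure} fails for $n=\sqrt q$ (Remark \ref{subfield}).

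For longer codes we can also handle the smallest dimensions. Put
\[
\theta_2=3/5,\qquad\theta_3=6/7,\qquad\theta_p=2/3\quad(p\geqslant5).
\]

\begin{theorem}\label{tangentthm}
If $k\geqslant3$ and $n-k\geqslant\theta_pq+2$, then every deep hole of $RS_q(D,k)$ is expected.
\end{theorem}

\begin{corollary}\label{all}
There is an absolute constant $C$ such that, if $n\geqslant\theta_pq+C\log q$ and $3\leqslant k<n$, then every deep hole of $RS_q(D,k)$ is expected, apart from the further class of Theorem \ref{kaipa} when $q$ is even and $k=n-3$.
\end{corollary}

Taking $D=\F_q^*$ proves the Wu-Hong conjecture in these dimensions for all large $q$. We do not reach the threshold $q/2$ when $k<C\log q$.

Several ideas come from earlier work. Storme \cite{Storme} applied the random subsets of Kov\'acs \cite{Kovacs} to the completeness of normal rational curves. Chen and Huang \cite{CH} contract syndromes to degrees two and four, average over subsets, and describe rank two by a quadratic algebra, as we do in Proposition \ref{ranktwo}. Lemma \ref{tangent} is a form of Segre's lemma of tangents (see \cite{BL}). Lemma \ref{firstorder} is an analogue, for arbitrary $D$, of Fang's first-order analysis of the tangent envelope \cite{Fang}. The new ingredients are the growth argument for syndromes of logarithmic degree and the higher-order residue identities.

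Section 2 collects preliminaries. Section 3 constructs products on which a syndrome vanishes. Section 4 proves Theorems \ref{structure} and \ref{mainthm}, and Section 5 proves Theorem \ref{tangentthm} and Corollary \ref{all}.

\section{Preliminaries}
\subsection{A criterion for deep holes}
For $S\subseteq\F_q$, let $P_S=\prod_{x\in S}(X-x)$. Let $V_j$ be the space of polynomials of degree at most $j$, with $V_j=0$ for $j<0$. We regard its elements as binary forms of degree $j$, so a polynomial of smaller degree has a root at $\infty$. Divisibility refers to forms. For $L\in V_m^*$ and $g\in V_j$, define $gL\in V_{m-j}^*$ by $(gL)(h)=L(gh)$.

Fix a word $f$. For $U\subseteq D$ with $|U|=k+m+1$ and $m\geqslant0$, the \emph{syndrome} of $f$ on $U$ is the functional
\[
L_U(h)=\sum_{x\in U}\frac{f(x)h(x)}{P_U'(x)},\qquad h\in V_m.
\]
By Lagrange interpolation, $L_U=0$ if and only if $f$ agrees on $U$ with a polynomial of degree less than $k$. Counting dimensions shows that every functional is a syndrome. Also $P_SL_U=L_{U\setminus S}$ for $S\subset U$ with $|S|\leqslant m$. This gives the usual criterion.

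\begin{proposition}[cf.\ \cite{Kaipa}]\label{criterion}
The word $f$ is a deep hole if and only if $L_D(P_S)\neq0$ for every $S\subset D$ of size $n-k-1$. In that case $L_U(P_S)\ne0$ whenever $S\subset U\subseteq D$ and $|U\setminus S|=k+1$.
\end{proposition}

\subsection{The rank of a syndrome}
The \emph{rank} $\rk L$ of $L\in V_m^*$ is the least $\rho$ such that $QL=0$ for some nonzero $Q\in V_\rho$. We call such a $Q$ a \emph{minimal annihilator}. The rank of a word equals $\rk L_D$. Write $\rk_cL=\min\{\rk L,c\}$.

\begin{lemma}\label{rank}
Let $L\in V_m^*$ have rank $\rho$ and minimal annihilator $Q$.
\begin{enumerate}
\item[(a)] We have $\rho\leqslant m/2+1$. For $j\leqslant m$, at most $q^{2j+1}$ elements of $V_m^*$ have rank at most $j$.
\item[(b)] If $g\in V_j$, $gL=0$ and $j+\rho\leqslant m+1$, then $Q$ divides $g$.
\item[(c)] If $2c\leqslant m+1$, then $\rk_c((X-x)L)=\rk_cL$ for all but at most $c$ elements $x\in\F_q$. For those it equals $\rk_cL-1$.
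\end{enumerate}
\end{lemma}
\begin{proof}
(a) The map $g\mapsto gL$ from $V_j$ to $V_{m-j}^*$ has a nonzero kernel when $2j>m$. Each nonzero $g\in V_j$ annihilates exactly $q^j$ functionals.

(b) Coprime forms of degrees $i$ and $i'$ generate all forms of degree at least $i+i'-1$. Apply this to $Q/d$ and $g/d$, where $d=\gcd(Q,g)$. It gives $dL=0$, so $d$ is a scalar multiple of $Q$ by minimality.

(c) The rank cannot increase. Suppose that a nonzero $Q'\in V_j$ annihilates $(X-x)L$, with $j<\rk_cL$. Then $(X-x)Q'$ annihilates $L$, so $\rho=j+1\leqslant c$. By (b), $x$ is a root of $Q$.
\end{proof}

Suppose that $1\leqslant\rho\leqslant q$. Choose a basis $Y,Y'$ of $V_1$ with $Y\nmid Q$, put $T=Y'/Y$, and let
\[
A=\F_q[T]/(Q/Y^\rho),\qquad G=A^*/\F_q^*.
\]
A form $g\in V_j$ has the image $\bar g=g/Y^j$ in $A$, and $\overline{gh}=\bar g\bar h$. The map $V_m\to A$ is onto with kernel $QV_{m-\rho}$. Hence $L(g)=\lambda(\bar g)$ for a functional $\lambda$ on $A$. The pairing $\lambda(xy)$ on $A$ is nondegenerate, because its radical is an ideal generated by a divisor of $Q$ that annihilates $L$. If $x\in\F_q$ is not a root of $Q$, we write $[x]$ for the class of $X-x$ in $G$.

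Now let $\rho=2$. Then $V_1\to A$ is bijective, so $x\mapsto[x]$ is injective and $q-1\leqslant|G|\leqslant q+1$. A nonzero non-unit of $A$ spans an ideal, so $\lambda$ does not vanish on it. Hence the line $\ker\lambda$ is spanned by a unit. Let $\gamma\in G$ be its class.

\begin{proposition}\label{ranktwo}
Let $n-k\geqslant3$. The deep holes of rank at most one are the expected ones. If $L_D$ has rank two, then $f$ is a deep hole if and only if $Q$ has at most one root in $D$ and $\gamma$ is not a product of $n-k-1$ distinct elements of
\[
W=\{[x]:x\in D,\ Q(x)\neq0\}.
\]
\end{proposition}
\begin{proof}
A word of rank zero is a codeword. A word of rank one is expected, unless the root of $Q$ lies in $D$. In that case it agrees with a codeword at $n-1$ points.

In rank two, $\bar P_S$ is zero, a nonzero non-unit or a unit according as $S$ contains two, one or no roots of $Q$. So $L_D(P_S)$ is zero in the first case and nonzero in the second. In the third it is zero exactly when $\prod_{x\in S}[x]=\gamma$. Apply Proposition \ref{criterion}.
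\end{proof}

\subsection{Some character sum results}
\begin{theorem}[Weil, see \cite{Wan}]\label{weil}
Let $Q\in\F_q[T]$ have degree $\rho\geqslant1$, and let $\chi$ be a nontrivial character of $(\F_q[T]/(Q))^*$, extended by zero. Then $|\sum_{x\in\F_q}\chi(T-x)|\leqslant(\rho-1)\sqrt q$.
\end{theorem}

Fix a nontrivial additive character $\psi$ of $\F_q$. If $\beta$ is a bilinear form of rank $\rho$ on $\F_q^d$, orthogonality shows that the matrix $(\psi(\beta(x,y)))$ has operator norm $q^{d-\rho/2}$. Thus, for any functions $\mu,\nu$ on $\F_q^d$,
\begin{equation}\label{bilinear}
\Big|\sum_{x,y}\mu(x)\nu(y)\psi(\beta(x,y))\Big|\leqslant q^{d-\rho/2}\|\mu\|_2\|\nu\|_2.
\end{equation}

\begin{lemma}\label{products}
Let $q$ be large and $j=\lceil10\log q\rceil$. Let $G$ be an abelian group with $q-1\leqslant|G|\leqslant q+1$, and let $W\subseteq G$ with $|W|>|G|/2$. If $j\leqslant m\leqslant|W|-j$, then every element of $G$ is a product of $m$ distinct elements of $W$.
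\end{lemma}
\begin{proof}
Let $\widehat W(\chi)$ be the mean of the character $\chi$ on $W$. By Parseval's identity, $\sum_{\chi\ne1}|\widehat W(\chi)|^2<1$. So at most one nontrivial character $\chi_0$ has $|\widehat W(\chi_0)|^2>1/2$. If it exists, it is real and takes both signs on $W$.

Choose distinct $y_1,y_1'\in W$, with $\chi_0(y_1)=-\chi_0(y_1')$ if $\chi_0$ exists. Choose $y_i,y_i'\in W$ independently and uniformly for $2\leqslant i\leqslant j$. For $\chi\ne1,\chi_0$ and $i\geqslant2$, the mean of $|\chi(y_i)+\chi(y_i')|^2/4$ is at most $3/4$. Hence
\[
\mathbb E\sum_{\chi\neq1}\prod_{i=1}^j\frac{|\chi(y_i)+\chi(y_i')|}2\leqslant(q+1)(3/4)^{(j-1)/2}<\frac12 .
\]
Two of the chosen elements coincide with probability $O(j^2/q)$. So there is a choice of $2j$ distinct elements for which the sum is less than $1$. By Fourier inversion, every element of $G$ is then a product of one element from each pair. Multiply by $m-j$ further fixed elements of $W$.
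\end{proof}

\section{Construction of a vanishing product}
In this section $\varepsilon$ is fixed, $q$ is large in terms of $\varepsilon$, and $n\geqslant q^{1/2+\varepsilon}$. Implied constants depend only on $\varepsilon$. Let $B$ be an integer with $2\leqslant B\leqslant q^{\varepsilon/4}$, and put
\begin{gather*}
a=\lceil4/\varepsilon\rceil,\qquad\rho_0=5a+3,\qquad t=\left\lceil\frac{\rho_0\log q}{\log(B-1/2)}\right\rceil,\\
m=2t,\qquad N=\lceil12m/\varepsilon\rceil,\qquad N_0=N\max\{B,2a\}.
\end{gather*}
Note that $2a<t=O(\log q)$.

\begin{proposition}\label{random}
Let $L\in V_m^*$ have rank $\rho\geqslant3$, and let $x_1,\dots,x_{N_0}$ be independent uniform elements of $D$. With probability at least $1-q^{-3m}$, there is a set $I$ of $m$ indices such that $L(\prod_{i\in I}(X-x_i))=0$.
\end{proposition}
\begin{proof}
Cut the sequence into $N$ blocks of equal length. We read the blocks in order, and accept or discard each one. The procedure will have two properties.
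\begin{itemize}
\item It finds a vanishing product after accepting at most $m$ blocks.
\item Given the earlier blocks, the next one is discarded with probability at most $q^{-\varepsilon/3}$.
\end{itemize}
The probability of failure is then at most $2^Nq^{-\varepsilon(N-m)/3}\leqslant q^{-3m}$.

Let $Q,A,G,\lambda$ be attached to $L$ as in Section 2. By Lemma \ref{rank}(a), $\rho\leqslant t+1=O(\log q)$. Also $|G|\geqslant(q-1)^{\rho-1}$.

\medskip\noindent\textbf{Growth stage.}
Put $K=q^{\min\{\rho,\rho_0\}/2}$. We maintain a set $\A\subseteq G$, starting from $\{1\}$. Let $y_1,\dots,y_B$ be the first entries of the next block, and let $\A'=\bigcup_i\A[y_i]$. Accept the block if no $y_i$ is a root of $Q$ and either $|\A|>K$ or $|\A'|\geqslant(B-1/2)|\A|$. In that case replace $\A$ by $\A'$.

Suppose that $|\A|\leqslant K$. By Theorem \ref{weil}, a nontrivial character of $G$ has sum at most $\rho\sqrt q$ in absolute value over the $q+1$ linear forms taken up to scalars. Fourier expansion and Parseval's identity give, for each $y$ with $Q(y)\ne0$,
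\[
\sum_{y':\,Q(y')\ne0}\big|\A[y]\cap\A[y']\big|\leqslant\frac{(q+1)|\A|^2}{|G|}+\rho\sqrt q\,|\A|\leqslant(\rho+2)\sqrt q\,|\A|.
\]
Here we used $(q+1)|\A|/|G|\leqslant2q^{2-\rho/2}$ and $\rho\geqslant3$.

The required growth holds if the pairwise intersections of the sets $\A[y_i]$ have total size at most $|\A|/2$. By Markov's inequality, the block is therefore discarded with probability at most
\[
B\rho/n+B^2(\rho+2)\sqrt q/n\leqslant q^{-\varepsilon/3}.
\]
When $|\A|>K$, only the first term is needed.

After $t$ accepted blocks we have $|\A|>K$. Each element of $\A$ is then the class of a product of $t$ factors $X-y$, one from each accepted block. There are two cases to consider.

\medskip\noindent\textbf{Case 1: $\rho\leqslant\rho_0$.}
Run the growth stage twice, obtaining $\A_1,\A_2$ with $|\A_1||\A_2|>q^\rho$. Let $\mu,\nu$ be the indicator functions of their preimages in $A^*$. If $\lambda(xy)$ never vanished on these preimages, we would have
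\[
\sum_{x,y}\mu(x)\nu(y)\psi(\lambda(xy))=-(q-1)|\A_1||\A_2|.
\]
Then (\ref{bilinear}) would give $|\A_1||\A_2|\leqslant q^\rho$. Hence $L$ vanishes on a product of $2t$ of the factors.

\medskip\noindent\textbf{Case 2: $\rho>\rho_0$.}
Run the growth stage once. For each element of $\A$ choose a product $g\in V_t$ representing it. Let $\cL$ be the list of all functionals $cgL\in V_t^*$ with $c\in\F_q^*$. They are distinct by Lemma \ref{rank}(b), so $|\cL|>q^{\rho_0/2}$. Define
\[
\Psi(\cL)=\frac1{|\cL|^2}\sum_{M,M'\in\cL}q^{-\rk_{a+1}(M-M')/2}.
\]
By Lemma \ref{rank}(a),
\[
\Psi(\cL)\leqslant q^{-(a+1)/2}+q^{2a+1}/|\cL|\leqslant2q^{-(a+1)/2}.
\]

We now lower the degree from $t$ to $2a$. Let $y$ be the first entry of the next block, and let $\cL_y$ be the list of all $(X-y)M$ with $M\in\cL$, repetitions included. Accept the block if $\Psi(\cL_y)\leqslant(1+1/t)\Psi(\cL)$, and in that case replace $\cL$ by $\cL_y$.

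While the degree exceeds $2a$, Lemma \ref{rank}(c) shows that the differences $\Psi(\cL_y)-\Psi(\cL)$ are nonnegative. It also shows that their sum over $y\in\F_q$ is at most $(a+1)\sqrt q\,\Psi(\cL)$. So the block is discarded with probability at most $t(a+1)\sqrt q/n\leqslant q^{-\varepsilon/3}$. After $t-2a$ accepted blocks, $\cL$ lies in $V_{2a}^*$ and $\Psi(\cL)\leqslant6q^{-(a+1)/2}$.

Finally, let $h$ be the product of the factors $X-y$ over the first $2a$ entries of the next block. Accept the block if $M(h)=0$ for some $M\in\cL$. This gives a vanishing product of $t+(t-2a)+2a=m$ factors.

To bound the chance of discarding it, write $h=h_1h_2$ with independent $h_1,h_2\in V_a$. Each takes any given value with probability at most $a!/n^a$. For $M\in V_{2a}^*$, the bilinear form $M(h_1h_2)$ on $V_a$ has rank $\rk M\leqslant a+1$, by Lemma \ref{rank}(a) and (b). Hence (\ref{bilinear}) gives
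\[
\mathbb E\,\Big|\frac1{|\cL|}\sum_{M\in\cL}\psi(M(h))\Big|^2\leqslant\frac{a!\,q^{a+1}}{n^a}\Psi(\cL)\leqslant6\,a!\,q^{1/2-\varepsilon a}.
\]
The list $\cL$ is invariant under $\F_q^*$. So if the block is discarded, the average inside the absolute value equals $-1/(q-1)$. This has probability at most $6\,a!\,q^{5/2-\varepsilon a}\leqslant q^{-\varepsilon/3}$. In all we have accepted $2t-2a+1\leqslant m$ blocks.
\end{proof}

\section{Proofs of Theorems \ref{structure} and \ref{mainthm}}
In both theorems we may assume that $q$ is large, since $q>k\geqslant C\log q$ and $C$ is at our disposal.

\begin{proof}[of Theorem \ref{structure}]
We first choose $B$ so that
\[
m\leqslant n-k-1\qquad\text{and}\qquad N_0\leqslant k.
\]
For $B=2$, both $m$ and $N_0$ are $O(\log q)$, so the second inequality holds when $C$ is large. If the first one fails, then $n-k=O(\log q)$ and $k\geqslant n/2$. In that case take $B=\lfloor q^{\varepsilon/4}\rfloor$. Then $m=O(1)$ and $N_0=O(q^{\varepsilon/4})$, so both inequalities hold.

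Let $f$ be a deep hole, and let $U$ be a uniformly random subset of $D$ of size $u=k+m+1$. A random sequence of $N_0$ distinct elements of $U$ is distributed like the sequence in Proposition \ref{random}, conditioned on having distinct entries. The condition has probability at least $1/2$, since $N_0^2\leqslant n$.

Take a union bound over $V_m^*$. Outside an event of probability at most $2q^{m+1-3m}<q^{-3}$, every functional of rank at least $3$ vanishes at $P_S$ for some $m$-subset $S$ of $U$. By Proposition \ref{criterion}, $L_U$ vanishes at no such $P_S$. Therefore
\[
\Pr(\rk L_U\geqslant3)<q^{-3}.
\]

Suppose that $\rk L_D\geqslant3$. We can obtain $U$ by deleting random points from $D$ one at a time. By Lemma \ref{rank}(c), at each step at most three of the remaining points would lower the rank below $3$. Hence
\[
\Pr(\rk L_U\geqslant3)\geqslant\prod_{i=u+1}^n\Big(1-\frac3i\Big)=\binom u3\Big/\binom n3\geqslant q^{-3},
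\]
which is a contradiction.
\end{proof}

\begin{remark}\label{subfield}
Let $q$ be a square, $D=\F_{\sqrt q}$ and $\omega\in\F_q\setminus D$. For any $f_1:D\to D$, the word $x^k+\omega f_1$ is a deep hole, because every value $L_D(P_S)$ lies in $1+\omega D$. These words have $q^{(n-k)/2}$ different syndromes. If $n-k>10$, Lemma \ref{rank}(a) shows that some of them have rank at least three.
\end{remark}

\begin{proof}[of Theorem \ref{mainthm}]
Put $m=n-k-1$. By Theorem \ref{ss}, we may assume that $n-k>0.09q$. Theorem \ref{structure} with $\varepsilon=1/4$ shows that a deep hole has rank at most two.

Suppose that its rank is two, and use the notation of Proposition \ref{ranktwo}. If $Q$ has no root in $D$, then $|W|=n>(q+1)/2\geqslant|G|/2$. If $Q$ has one root in $D$, then $|G|\leqslant q$ and $|W|=n-1>|G|/2$. In both cases $|W|-m\geqslant k$. By Lemma \ref{products}, $\gamma$ is a product of $m$ distinct elements of $W$, a contradiction. So the deep hole is expected.

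For the second assertion we use the familiar examples from subgroups of index two. Let $m\geqslant2$.

For odd $q$, let $D$ be the set of squares, including $0$. Let $L(h)=h(0)-\nu h_m$, where $h_m$ is the coefficient of $X^m$ in $h$ and $(-1)^m\nu$ is a nonsquare.

For even $q$, let $D=\{0\}\cup\{x\neq0:\Tr(1/x)=1\}$, where $\Tr$ is the trace to $\F_2$. Let $L(h)=h'(0)+\nu h(0)$, where $\Tr\nu\equiv m+1\pmod2$.

In both cases $L(P_S)\ne0$ for every $m$-subset $S$ of $D$. Moreover $L$ is not a multiple of an evaluation at a point of $\F_q\cup\{\infty\}$, so its rank is not one. A word with syndrome $L$ is thus an unexpected deep hole.
\end{proof}

\section{Proof of Theorem \ref{tangentthm}}
The plan is to reduce to $k=3$, show that a deep hole is a rational function, and then show that this function has only one pole, which is simple.

Put $e=2$ if $p=2$ and $e=3$ otherwise, so that $(-1)^e=-1$ in $\F_q$. We write $g[w,x]=(g(x)-g(w))/(x-w)$. In this section $t$ is a variable.

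\begin{lemma}\label{tangent}
Let $E\subseteq\F_q$, and suppose that the graph of $g:E\to\F_q$ has no three collinear points. Let $h$ be a polynomial with $\deg h\leqslant e(|E|-1)-(e-1)q$. Then
\[
S(t)=\sum_{a\in E}h(a+tg(a))\prod_{w\in E\setminus\{a\}}\big(a-w+t(g(a)-g(w))\big)^{-e}
\]
satisfies $S(t)\equiv S(0)\pmod{t^{q-1}}$.
\end{lemma}
\begin{proof}
The finite poles of $S$ lie in $\F_q^*$. At such a point $t_0$, no three of the values $a+t_0g(a)$ coincide. For a coinciding pair, the coefficients of $(t-t_0)^{-e}$ in the two corresponding terms differ by the factor $(-1)^e$, so they cancel. Hence $(1-t^{q-1})^{e-1}S(t)$ is a polynomial.

At infinity, the same cancellation occurs for pairs with $g(a)=g(w)$. So $S$ has degree at most $\deg h-e(|E|-1)+e-1$. The polynomial above therefore has degree at most $0$.
\end{proof}

Until the end of Lemma \ref{smallp}, let $f$ be a deep hole of $RS_q(D,3)$ with $n\geqslant\theta_pq+5$. In particular $q\geqslant13$. For each $b\in D$, Lemma \ref{tangent} applies to
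\[
E=D\setminus\{b\},\qquad g(x)=f[b,x].
\]
Indeed, three collinear points on the graph of $g$ would make $f$ agree with a quadratic at four points.

\begin{lemma}\label{firstorder}
Let $Z=(X^q-X)/P_D$. Then $f$ agrees on $D$ with $R/Z^{e-1}$ for some polynomial $R$ of degree at most $(e-1)(q-n+1)+2$.
\end{lemma}
\begin{proof}
Let $\deg h\leqslant s_0=e(n-2)-(e-1)q$. Put $Z_E=(X-b)Z$ and $J=Z_E^eh$, so that $\deg J\leqslant q-2$. Recall that a polynomial of degree less than $q-1$ sums to zero over $\F_q$. For $a\in E$ this gives
\[
\sum_{w\in E\setminus\{a\}}\frac1{a-w}=-\frac{Z_E'(a)}{Z_E(a)},\qquad
\sum_{w\in E\setminus\{a\}}\frac{J(w)}{w-a}=-J'(a).
\]
Since $P_E'(a)=-1/Z_E(a)$, the vanishing of the coefficient of $t$ in $S(t)$ says that
\[
0=\sum_{a\in E}\Big(Z_E(a)^eh'(a)g(a)-eJ(a)\sum_{w\in E\setminus\{a\}} g[w,a]\Big)=(1-e)\sum_{a\in E}g(a)J'(a).
\]
Here $1-e\ne0$ in $\F_q$.

Put $J_0=Z^eh$. The polynomial $J'/(X-b)$ vanishes on $\F_q\setminus E$ and has degree less than $q-1$. So the terms containing $f(b)$ sum to zero, and
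\begin{equation}\label{linear}
\sum_{a\in D}f(a)\big((a-b)^{e-1}J_0'(a)+e(a-b)^{e-2}J_0(a)\big)=0.
\end{equation}
This holds for all $b\in D$, hence identically in $b$. Let
\[
A_i=\sum_{a\in D}f(a)(Z^eX^i)'(a),\qquad B_i=\sum_{a\in D}f(a)Z(a)^ea^i.
\]

If $e=3$, the coefficients of (\ref{linear}) give
\[
A_i=0,\qquad2A_{i+1}+B_i=0,\qquad A_{i+2}+B_{i+1}=0\qquad(0\leqslant i\leqslant s_0).
\]
Hence $B_i=0$ for $i\leqslant s_0$. If $e=2$, then $s_0$ is even, and taking $h=X^i$ with $i$ odd gives $B_i=0$ for $i\leqslant s_0-1$.

Since $Z=-1/P_D'$ on $D$, these equations say that $Z^{e-1}f$ is given by a polynomial of degree at most $n-2-s_0$ or $n-1-s_0$, respectively.
\end{proof}

Next we move the poles away from infinity. Fix $a_0\in D$. Replace $f$ by the rational function $x^2f(a_0+1/x)$, and replace $D$ by $\{1/(a-a_0):a\in D,\ a\ne a_0\}$. This substitution preserves quadratics, so the new function is again a deep hole. By Lemma \ref{firstorder}, after subtracting a quadratic it has the form
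\[
f(x)=\sum_{z\in\Sigma}\Big(\frac{c_z}{x-z}+\frac{d_z}{(x-z)^2}\Big),\qquad\Sigma\subseteq\F_q\setminus D.
\]
Here $(c_z,d_z)\ne(0,0)$, and $d_z=0$ if $p=2$. We keep the old value of $n$, so that now
\[
|D|=n-1,\qquad 1\leqslant\sigma:=|\Sigma|\leqslant q-n+1.
\]
If $\sigma=1$ and the pole is simple, then undoing the substitution shows that the original deep hole is expected.

For $b\in D$, the function $g(x)=f[b,x]$ is now the rational function
\begin{equation}\label{g}
g(x)=\sum_{z\in\Sigma}\left(\frac{d_z}{z-b}\cdot\frac1{(x-z)^2}+\Big(\frac{c_z}{z-b}-\frac{d_z}{(z-b)^2}\Big)\frac1{x-z}\right).
\end{equation}
Put $s=e(n-3)-(e-1)q$. For a polynomial $h$ of degree at most $s$, let
\[
H(v,t)=h(v)\prod_{w\in E}(v-w-tg(w))^{-e}=\sum_{j\geqslant0}H_j(v)t^j.
\]
Each $H_j$ is regular on $\Sigma$. Below we expand in powers of $t$ before taking residues.

\begin{lemma}\label{residue}
The coefficients of $t,t^2,t^3,t^4$ vanish in
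\[
\sum_{z\in\Sigma}\Res_{x=z}\,(x-z)^{e-1}H(x+tg(x),t)\,(1+tg'(x))^e\,dx.
\]
\end{lemma}
\begin{proof}
Consider $\omega=(x-x^q)^{e-1}H(x+tg,t)(1+tg')^e\,dx$. We have
\[
x+tg(x)-w-tg(w)=(x-w)(1+tg[w,x]).
\]
So each coefficient of $\omega$ is a rational differential that is regular at the finite points outside $E\cup\Sigma$. It is also regular at infinity, where it is $O(x^{-e})\,dx$ by the bound on $\deg h$.

Since $g[a,a]=g'(a)$, the residue of $\omega$ at $a\in E$ is the term of $S(t)$ indexed by $a$. At $z\in\Sigma$, the coefficients of $H(x+tg,t)(1+tg')^e$ up to $t^4$ have poles of order at most $12<q$. So in these coefficients we may replace $x-x^q=(x-z)-(x-z)^q$ by $x-z$. Now apply the residue theorem and Lemma \ref{tangent}.
\end{proof}

For $e=3$ we need the first local terms. Fix $z\in\Sigma$ and put $\tau=x-z$. Write
\[
g=d\tau^{-2}+u\tau^{-1}+g_0+g_1\tau+g_2\tau^2+\cdots.
\]
For $F=\sum_{i\geqslant0}\eta_i\tau^i$, let $\Lambda_j(F)$ be the coefficient of $t^j$ in the residue at $z$ of $\tau^2F(x+tg)(1+tg')^3\,dx$. Then $\Lambda_0=0$, and Appendix A shows that
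\begin{equation}\label{local}
\begin{aligned}
\Lambda_1(F)&=-6d\eta_0,\\
\Lambda_2(F)&=-(3d^2\eta_3+4du\eta_2+6dg_0\eta_1+12dg_1\eta_0),\\
\Lambda_3(F)&=6u^2g_2\eta_0\qquad\text{if }d=0.
\end{aligned}
\end{equation}
The coefficient of $t^j$ in Lemma \ref{residue} is $\sum_z\sum_i\Lambda_{j-i}(H_i)$. From now on the $\eta_i$ are the Taylor coefficients of $H_0$. The quantities $d,u,g_i,\eta_i$ all depend on $z$ and $b$.

\begin{lemma}\label{largep}
If $p\geqslant5$, then $f$ has only one pole, and it is simple.
\end{lemma}
\begin{proof}
We have $s\geqslant3$, $|D|>2\sigma+1$, and
\[
H_0(v)=\frac{h(v)(v-b)^3}{P_D(v)^3},\qquad H_1(v)=3H_0(v)\sum_{w\in E}\frac{g(w)}{v-w}.
\]

\noindent\textbf{Step 1: there are no double poles.}
Take $h=1$ and put $\delta_z=d_z/P_D(z)^3$. The coefficient of $t$ gives $\sum_z\delta_z(z-b)^2=0$ for all $b\in D$. Hence
\begin{equation}\label{moments}
\sum_z\delta_z=\sum_zz\delta_z=0.
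\end{equation}
The coefficient of $t^2$ shows that
\[
\Phi(b)=\sum_z\Big(3d^2\eta_3+4du\eta_2+6dg_0\eta_1+12dg_1\eta_0+18d\eta_0\sum_{w\in D}\frac{g(w)}{z-w}\Big)
\]
vanishes for $b\in D$. We have included the term $w=b$, whose total contribution is $18g(b)\sum_z\delta_z(z-b)=0$.

Regard $b$ as a variable by means of (\ref{g}). For $i\leqslant3$, the polynomial $\eta_i$ in $b$ is divisible by $(z-b)^{3-i}$. So $\Phi$ is a rational function whose finite poles lie in $\Sigma$ and have order at most two, and $\Phi=O(b)$ at infinity. Since $|D|>2\sigma+1$, it vanishes identically.

Fix $z'\in\Sigma$. We compute the coefficient of $(b-z')^{-2}$ in $\Phi$.

In the summand $z=z'$, only the first two terms contribute. With $\beta=z'-b$, the leading terms of $d,u,\eta_3,\eta_2$ are
\[
d_{z'}/\beta,\qquad-d_{z'}/\beta^2,\qquad P_D(z')^{-3},\qquad3\beta P_D(z')^{-3}.
\]
The contribution is $(3-12)d_{z'}\delta_{z'}=-9d_{z'}\delta_{z'}$.

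In a summand $z\ne z'$, only the last three terms contribute. Put $y=z-z'$ and $\ell=P_D'/P_D$. At $b=z'$ we have
\[
d\eta_0=\delta_zy^2,\qquad d\eta_1=\delta_zy^2\big(3/y-3\ell(z)\big).
\]
The coefficient of $(b-z')^{-2}$ in $g(x)$ is $-d_{z'}/(x-z')$. So in $g_0$, $g_1$ and $\sum_{w\in D}g(w)/(z-w)$ it is, respectively,
\[
-d_{z'}/y,\qquad d_{z'}/y^2,\qquad-d_{z'}\big(\ell(z)-\ell(z')\big)/y.
\]
The contribution is $d_{z'}\delta_z(-6+18y\ell(z'))$. By (\ref{moments}), its sum over $z\ne z'$ is $6d_{z'}\delta_{z'}$.

Altogether $-3d_{z'}\delta_{z'}=0$. Hence $d_{z'}=0$.

\medskip\noindent\textbf{Step 2: there is only one pole.}
Now $\Lambda_1=\Lambda_2=0$. Put $\kappa_z=c_z^2/P_D(z)^3\ne0$. The coefficient of $t^3$ gives
\[
\sum_z\kappa_zh(z)(z-b)\sum_{z'\ne z}\frac{c_{z'}}{(z'-b)(z-z')^3}=0\qquad(b\in D).
\]
As a function of $b$, the left side has at most $\sigma$ poles, all simple, and is bounded at infinity. So it vanishes identically. Its residue at $b=z'$ gives
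\[
\sum_{z\ne z'}\frac{\kappa_zh(z)}{(z-z')^2}=0.
\]
Take $h=(X-z')^2$ and $h=X(X-z')^2$. We obtain $\kappa_{z'}=\sum_z\kappa_z$ and $z'\kappa_{z'}=\sum_zz\kappa_z$ for every $z'\in\Sigma$. These equations determine $z'$, so $\sigma=1$.
\end{proof}

\begin{lemma}\label{smallp}
If $p=2$ or $p=3$, then $f$ has only one pole, and it is simple.
\end{lemma}
\begin{proof}
Here $e=p$ and $p\mid s$. Take $h=Xh_1^p$ with $\deg h_1\leqslant s/p-1$, and put
\[
K(v,t)=h_1(v)\prod_{w\in E}(v-w-tg(w))^{-1}=\sum_jK_j(v)t^j.
\]
Then
\[
H(x+tg,t)(1+tg')^p=(x+tg)\big(K(x+tg,t)(1+tg')\big)^p.
\]
Its coefficient of $t^{p+1}$ is $g\cdot((K_0g)'+K_1)^p$.

Put $F=h_1f/P_D$. Since $K_0g=h_1(f-f(b))/P_D$, the function $(K_0g)'+K_1-F'$ is regular on $\Sigma$. Also $(x-z)^{p-1}g$ is regular at $z$. Lemma \ref{residue} therefore gives
\[
\sum_z\Res_z\,(x-z)^{p-1}g\,(F')^p\,dx=0\qquad(b\in D).
\]
By (\ref{g}), the left side is a rational function of $b$ that vanishes at infinity and has at most $(p-1)\sigma<|D|$ poles, counted with multiplicity. So it vanishes identically. The leading polar coefficient of $g$ at $b=z'\in\Sigma$ is a nonzero multiple of $1/(x-z')$. Hence the last equation still holds with $1/(x-z')$ in place of $g$.

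The difference $((x-z)^{p-1}-(z'-z)^{p-1})/(x-z')$ is a polynomial of degree at most $p-2$. Its product with a $p$-th power has no residue. Moreover,
\[
\Res_z\frac{(F')^p\,dx}{x-z'}=\Big(\Res_z\frac{F'\,dx}{x-z'}\Big)^p=\Big(\Res_z\frac{F\,dx}{(x-z')^2}\Big)^p.
\]
We conclude that
\begin{equation}\label{frob}
\sum_{z\ne z'}(z'-z)^{p-1}\Big(\Res_z\frac{h_1f\,dx}{(x-z')^2P_D}\Big)^p=0\qquad(z'\in\Sigma).
\end{equation}

For a polynomial $h_2$, write $\Res_z(h_2f/P_D)\,dx=\alpha_zh_2(z)+\beta_zh_2'(z)$. Then $(\alpha_z,\beta_z)\ne(0,0)$, and $\beta_z=0$ if $p=2$. Put $r=s/p-3$, and take $h_1=(X-z')^2X^j$ with $0\leqslant j\leqslant r$. Then (\ref{frob}) becomes
\begin{equation}\label{frob2}
\sum_{z\in\Sigma}(z'-z)^{p-1}\big(\alpha_zz^j+j\beta_zz^{j-1}\big)^p=0\qquad(z'\in\Sigma).
\end{equation}
If $\sigma\geqslant p$, this holds identically in $z'$. Compare coefficients, and write $\Theta^{[p]}$ for the $p$-th Hasse derivative of a polynomial $\Theta$. Since $\binom{pj+i}p\equiv j\pmod p$ for $0\leqslant i<p$, we get
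\begin{equation}\label{frob3}
\sum_z\big(\alpha_z^p\Theta(z)+\beta_z^p\Theta^{[p]}(z)\big)=0\qquad(\deg\Theta\leqslant pr+p-1).
\end{equation}

\noindent\textbf{Case 1: $p=3$.}
Here $r=n-2q/3-6\geqslant1$, and $n\geqslant6q/7+5$ gives $3r+2\geqslant4\sigma-1$.

If $\sigma\geqslant3$, we may prescribe $\Theta$ modulo every $(X-z)^4$ in (\ref{frob3}). This forces all $\alpha_z$ and $\beta_z$ to vanish, a contradiction. If $\sigma=2$, then (\ref{frob2}) with $j=0,1$ gives the same contradiction. So $\sigma=1$.

Now take $h=X^2$ in Lemma \ref{residue}. Then $\eta_2=P_E(z)^{-3}\ne0$, and by (\ref{local}) the coefficient of $t^2$ gives $du=0$ for every $b\in D$. By (\ref{g}), this forces $d_z=0$.

\medskip\noindent\textbf{Case 2: $p=2$.}
Here $r=n-q/2-6\geqslant q/10-1$. Suppose that $\sigma\geqslant2$. By (\ref{frob3}), the sums $\mu_i=\sum_z\alpha_z^2z^i$ vanish for $i\leqslant2r+1$. Hence $\sigma\geqslant2r+3$. Consider
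\[
\Omega(X)=\sum_z\alpha_z^2(X+z)^{q-2}=\sum_{j=0}^{q/2-1}\mu_{2j}X^{q-2-2j}.
\]
This polynomial has degree at most $q-4-2r$. It is nonzero, because $\sigma\leqslant q/2$ and the elements $z^2$ are distinct. For $z'\in\Sigma$,
\[
\Omega(z'+\tau)\equiv\sum_{z\ne z'}\frac{\alpha_z^2}{z+z'}+\tau^2\sum_{z\ne z'}\frac{\alpha_z^2}{(z+z')^3}\pmod{\tau^4}.
\]
Both sums vanish, by (\ref{frob}) with $h_1=X-z'$ and $h_1=1$. So $4(2r+3)\leqslant4\sigma\leqslant q-4-2r$. This gives $10r\leqslant q-16$, a contradiction.
\end{proof}

We now return to general $k$.

\begin{proof}[of Theorem \ref{tangentthm}]
Let $f$ be a deep hole. Choose $A\subset D$ with $|A|=k-3$, and let $I$ be the polynomial of degree less than $k-3$ that agrees with $f$ on $A$. Then $f_1=(f-I)/P_A$ is a deep hole of $RS_q(D\setminus A,3)$, and $|D\setminus A|\geqslant\theta_pq+5$. By Lemmas \ref{firstorder}, \ref{largep} and \ref{smallp}, $f_1$ is equivalent to $x^3$ or to $1/(x-\delta)$ with $\delta\notin D\setminus A$.

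If $\delta\in A$, then $f$ agrees with a codeword on $D\setminus A$. This is impossible, since $|D\setminus A|>q/2>k$. In all other cases $f=I+P_Af_1$ on the whole of $D$, so $f$ is expected.
\end{proof}

\begin{proof}[of Corollary \ref{all}]
Let $C_0$ be the constant of Theorem \ref{mainthm}, and take $C$ large in terms of $C_0$. If $n-k\leqslant4$, apply Theorem \ref{kaipa}. Otherwise apply Theorem \ref{mainthm} if $k\geqslant C_0\log q$, and Theorem \ref{tangentthm} if $k<C_0\log q$.
\end{proof}

\section{Concluding Remarks}
We have classified the deep holes of $RS_q(D,k)$ for $|D|\geqslant q^{1/2+\varepsilon}$ and $C\log q\leqslant k\leqslant|D|-C$, and in every dimension $k\geqslant3$ for $|D|\geqslant\theta_pq+C\log q$.

It remains open whether $n\geqslant q/2+O(1)$ and $3\leqslant k\leqslant n-4$ already force every deep hole to be expected. Theorem \ref{mainthm} shows this for $k\geqslant C\log q$. For bounded $k$ neither of our methods reaches it: the first needs $\log q$ points to produce enough products, and for odd $q$ Lemma \ref{tangent} gives nothing below $2q/3$.

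\appendix
\section{Proof of the formulas (\ref{local})}
Expand $F(x+tg)=\sum_iF^{[i]}g^it^i$ using Hasse derivatives. All identities below have integer coefficients. Since $\tau^2g$ is regular,
\[
\Lambda_1=\Res\tau^2(F'g+3Fg')=-6d\eta_0.
\]
The term $\Lambda_2$ is the sum, with weights $1,3,3$, of
\begin{align*}
\Res\tau^2F^{[2]}g^2&=3d^2\eta_3+2du\eta_2,\\
\Res\tau^2F'gg'&=-6d^2\eta_3-6du\eta_2-(u^2+2dg_0)\eta_1,\\
\Res\tau^2F(g')^2&=4d^2\eta_3+4du\eta_2+u^2\eta_1-4dg_1\eta_0.
\end{align*}
If $d=0$, then $\Lambda_3$ is the sum, with weights $1,3,3,1$, of
\begin{align*}
\Res\tau^2F^{[3]}g^3&=u^3\eta_3,\\
\Res\tau^2F^{[2]}g^2g'&=-3u^3\eta_3-2u^2g_0\eta_2,\\
\Res\tau^2F'g(g')^2&=3u^3\eta_3+2u^2g_0\eta_2-u^2g_1\eta_1,\\
\Res\tau^2F(g')^3&=-u^3\eta_3+3u^2g_1\eta_1+6u^2g_2\eta_0.
\end{align*}
Adding these gives (\ref{local}).
\end{document}
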